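# Exact asymptotics for limiting weighted Sobolev embeddings

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Throughout, $m,n\in\mathbb N$, $1\le p<\infty$ and $d=n/m$. Scalars are real or complex, and logarithms are natural. We write $\asymp$ for two-sided estimates and $\sim$ when the quotient tends to $1$. Arrays such as $\nabla^mf=(D^\alpha f)_{|\alpha|=m}$ carry the $\ell_p$-norm.

Call $\psi:[0,\infty)\to(0,\infty)$ *admissible* if it is continuous, nondecreasing and unbounded, and $\psi(t+1)/\psi(t)\to1$. On the unit ball $B\subset\mathbb R^n$ put
$$t=\log(1/|x|),\qquad w(x)=|x|^m\psi(t).$$
Let $E_\psi$ be the completion of $C^m_0(B)$ in the norm $\|w\nabla^mf\|_p$. Let $a_k,e_k$ be the approximation and entropy numbers of $\mathrm{Id}:E_\psi\to L_p(B)$. Put
$$\Psi(s)=\int_0^s\psi(t)^{-d}\,dt,\qquad \rho_k=(\Psi(k)/k)^{m/n}.$$

### Previous results

The literature is cited from memory.

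* For $\psi=(1+t)^\sigma$, Mieth [M] proved that $a_k$ and $e_k$ have order $k^{-m/n}$, $(\log k/k)^{m/n}$ or $k^{-\sigma}$, according as $\sigma>m/n$, $\sigma=m/n$ or $0<\sigma<m/n$. The case $p=2$ is due to Triebel [T]. Mieth also studied slowly varying perturbations of power weights.
* Vasil'eva ([V] and subsequent papers) found the orders of widths and entropy numbers for $L_q$ targets, John domains, and power-logarithmic weights with slowly varying factors. As I recall them, these theorems exclude the critical exponent treated in Theorem 3.
* Asymptotic equalities are known in Hilbert space, through spectral theory and the entropy of ellipsoids (Birman–Solomyak, Luschgy–Pagès, Allard–Bölcskei). They are also known for approximation numbers of one-dimensional Hardy operators in the regular regime (Edmunds, Evans, Harris, Lang). Mazurowski's Weyl law for the $p$-Laplacian concerns a different sequence.

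For $p\ne2$, I know of no asymptotic equality for the entropy numbers above, or for the approximation numbers when $\sigma<m/n$.

### New results

The main result replaces order estimates by limits. In §4 a cell problem defines a continuous function $\phi(\xi)$, depending only on $m,n,p$ and the scalar field. It is bounded above, and $\phi(0)>0$. Set
$$W(b,\xi)=b^{-d}\phi(b^{1+d/p}\xi),\qquad \Lambda(\Omega,w)=\sup_{u\in C_c^\infty(\Omega)}\int_\Omega W(w,\nabla^mu)\,dx,$$
$$A_L=\{e^{-L}<|x|<1\},\qquad \Gamma=\sup_{L>0}L^{-1}\Lambda(A_L,|x|^m).$$
Clearly $\phi(0)\int w^{-d}\le\Lambda\le(\sup\phi)\int w^{-d}$. Hence the constants in (a) and (b) below are positive and finite.

**Theorem 1.** Let $\psi$ be admissible.

(a) If $\Psi(\infty)<\infty$, then $k^{m/n}e_k\to\big(\Lambda(B\setminus\{0\},w)/\log2\big)^{m/n}$.

(b) If $\psi$ is regularly varying of index $m/n$ and $\Psi(\infty)=\infty$, then $e_k\sim(\Gamma/\log 2)^{m/n}\rho_k$.

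(c) If $\psi$ is regularly varying of index $\sigma\in[0,m/n)$, then $\psi(k)a_k$ and $\psi(k)e_k$ have positive finite limits. For $\sigma=0$ both limits equal the best constant $\mathfrak h$ in
$$\|f\|_p\le\mathfrak h\,\||x|^m\nabla^mf\|_p,\qquad f\in C_c^\infty(\mathbb R^n\setminus\{0\}).$$

(d) If $m=1$, $n=1$ or $p=2$, then $\Gamma=|S^{n-1}|\phi(0)$, and in (a) we have $\Lambda=\Gamma\,\Psi(\infty)$.

In particular, for Mieth's spaces and **all** $m,n,p$, the following limits exist in $(0,\infty)$:

| Range | Limits |
|---|---|
| $\sigma>m/n$ | $\lim k^{m/n}e_k$ |
| $\sigma=m/n$ | $\lim (k/\log k)^{m/n}e_k$ |
| $0<\sigma<m/n$ | $\lim k^\sigma e_k$ and $\lim k^\sigma a_k$ |

Two further results remove regular variation from the order estimates and treat the critical exponent for $q\neq p$.

**Theorem 2.** For every admissible $\psi$, we have $a_k\asymp e_k\asymp\rho_k$.

For $1\le q\le\infty$ with $1/r:=m/n-1/p+1/q>0$, let $\mathrm{Id}_q$ be the embedding of $E_\psi$ into the space normed by $\||x|^{n/p-n/q}f\|_{L_q(B)}$. Let $I_q:\mathring W^m_p(Q_0)\to L_q(Q_0)$ be the classical embedding on the unit cube, with norm $\|\nabla^mf\|_p$. Write $I=I_p$.

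**Theorem 3.** For the critical weight $\psi=(1+t)^{1/r}$ and $k\ge2$,
$$e_k(\mathrm{Id}_q)\asymp k^{-m/n}(\log k)^{1/r},\qquad c\,a_{2k}(I_q)\le\frac{a_k(\mathrm{Id}_q)}{(\log k)^{1/r}}\le C\,a_k(I_q).$$

I do not prove that $a_k/\rho_k$ converges when $\sigma\ge m/n$, and I do not evaluate $\phi$ in closed form.

**Sources of ideas.** The main tool is an exactly additive substitute for metric entropy. It is a functional covering number in the sense of Artstein-Avidan and Slomka. Lemma 5 adapts time sharing from rate-distortion theory (Shannon, Berger) and Rogers's random covering argument. Cell problems and blow-up come from the calculus of variations (Fonseca–Müller, Kotecký–Luckhaus). Lemma 8 sharpens the shell decomposition of [T, M] by an $L_p$ form of IMS localisation.

## 2. Factorisations and proofs of Theorems 2 and 3

Let $H(K,\varepsilon)$ be the logarithm of the least number of closed $\varepsilon$-balls covering $K$. For an operator $T$, let $H(T,\varepsilon)$ refer to the image of the unit ball, and put
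$$R(T,\varepsilon)=\min\{\operatorname{rank}P:\|T-P\|\le\varepsilon\}.$$
Write $S\prec T$ if $S=VTU$ with linear contractions $U,V$. All of $a_k,e_k,H,R$ are monotone under $\prec$.

Direct sums of operators act from the $\ell_p$-sum to the $\ell_q$-sum, and $q=p$ outside this section. By Hahn–Banach,
$$c\,(\mathrm{id}:\ell_p^J\to\ell_q^J)\prec T^{\oplus J}\qquad(0<c<\|T\|).\tag{1}$$

We use the classical estimates [BS]
$$e_k(I_q)\le Ck^{-m/n},\qquad a_k(I)\le Ck^{-m/n}.\tag{2}$$
Thus $H(I,\varepsilon),R(I,\varepsilon)\le C\varepsilon^{-d}$ for all $\varepsilon>0$. Volume comparison gives $e_k(\ell_p^k\to\ell_q^k)\ge ck^{1/q-1/p}$ and $e_k(\mathrm{id}_{\ell_p^J})\ge2^{-k/J}$. Also $a_k(\mathrm{id}_{\ell_p^J})=1$ for $k\le J$.

Admissibility implies $\psi(t)\le C_\eta e^{\eta(t-s)}\psi(s)$ for $t\ge s$ and every $\eta>0$. Cutting off a fixed $f\in C_0^m(B)$ at radius $h$ changes it in norm by at most $C\|\psi(t)\|_{L_p(|x|<2h)}$, which tends to $0$. So $C_c^\infty(B\setminus\{0\})$ is dense in $E_\psi$.

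**Lemma 1 (Hardy).** For $f\in C_c^\infty(B\setminus\{0\})$ and $0\le j\le m$,
$$\||x|^j\psi(t)\nabla^jf\|_p\le C\|w\nabla^mf\|_p.$$
This also holds for $\psi\equiv1$.

*Proof.* Let $g$ be a derivative of $f$ of order $j<m$, and let $|\theta|=1$. Then
$$|g(e^{-t}\theta)|\le\int_0^te^{-s}|\partial_{\rm rad}g(e^{-s}\theta)|\,ds.$$
Multiply by $e^{-(j+n/p)t}\psi(t)$ and use the growth bound with $\eta=n/(2p)$. Young's convolution inequality in $t$, followed by integration in $\theta$, bounds the term of order $j$ by that of order $j+1$. ∎

Put $1/u=(1/q-1/p)_+$. We assume $(\psi(j)^{-1})_j\in\ell_u$, as is the case in Theorems 2 and 3.

**Lemma 2.**

(a) For $c_j\ge0$, we have $\bigoplus_jc_jI_q\prec C(\sum_jc_j^r)^{1/r}I_q$.

(b) We have $c\bigoplus_{j\ge1}\psi(j)^{-1}I_q\prec\mathrm{Id}_q\prec C\bigoplus_{j\ge1}\psi(j)^{-1}I_q$. If $\mathrm{Id}_q$ is followed by restriction to $\{t>J\}$, only the summands $j>J$ are needed on the right.

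(c) Let $Q_1,\dots,Q_M$ be nonoverlapping cubes, and let $\Pi$ be the cubewise orthogonal projection onto polynomials of degree $<m$. The map $f\mapsto f-\Pi f\in L_q(\bigcup Q_i)$, with $f$ measured by $\|\nabla^mf\|_{L_p(\bigcup Q_i)}$, is $\prec C\bigoplus_i|Q_i|^{1/r}I_q$.

*Proof.* (a) The embedding on a cube of volume $v$ is isometrically $v^{1/r}I_q$. Cubes of volumes $c_j^r$ fit disjointly into a cube of volume $4^n\sum c_j^r$: round their sides up to powers of two and place them dyadically in decreasing order. Now extend by zero and restrict.

(b) For the left relation, use a cube of side $ce^{-j}$ in each shell $\{j-1<t<j\}$ and rescale. For the right relation, use a smooth partition of unity, consisting of translates in $t$, subordinate to the shells $\{j-2<t<j\}$. Rescale each piece into $Q_0$. The decomposition is bounded by Lemma 1, and reassembly is bounded because at most two shells overlap. The powers of $e^j$ cancel since $n/r=m-n/p+n/q$.

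(c) By Poincaré's inequality, a linear extension operator and a cutoff, $(f-\Pi f)|_{Q_i}$ extends linearly to $\mathring W^m_p(2Q_i)$ with norm at most $C\|\nabla^mf\|_{L_p(Q_i)}$. By scaling, $C$ is independent of $Q_i$. ∎

**Proof of Theorems 2 and 3.** Put $\Sigma_J=\sum_{j=1}^J\psi(j)^{-r}$. For $s_k=a_k$ or $e_k$, Lemma 2(a),(b) gives
$$s_k(\mathrm{Id}_q)\le C\Sigma_J^{1/r}s_k(I_q)+C\|(\psi(j)^{-1})_{j>J}\|_{\ell_u}.\tag{3}$$
The integers $J_j=\lfloor2J\psi(j)^{-r}/\Sigma_J\rfloor$, $1\le j\le J$, have sum at least $J$. By Lemma 2(a), $(\Sigma_J/J)^{1/r}I_q^{\oplus J_j}\prec C\psi(j)^{-1}I_q$. Hence
$$(\Sigma_J/J)^{1/r}I_q^{\oplus J}\prec C\,\mathrm{Id}_q.\tag{4}$$

For $q=p$ take $J=k$. Since $\Sigma_k\asymp\Psi(k)$ and $\psi(k)^{-1}\le\rho_k$, relations (1)–(4) prove Theorem 2.

In Theorem 3 we have $\Sigma_J\asymp\log(J+1)$, and the last term of (3) is $O(J^{-\min(1/r,m/n)})$. Also $s_k(I_q)\ge ck^{-1-1/r}$, by (1) and Lemma 2(a). Taking $J$ to be a large fixed power of $k$ gives both upper bounds.

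The entropy lower bound follows from (1) and (4) with $J=k$. For the remaining bound we may assume $k$ large. Divide $Q_0$ into $J\asymp k$ equal cubes, with $\operatorname{rank}\Pi\le k$. Lemma 2(c) and (4) give
$$a_{2k}(I_q)\le CJ^{-1/r}a_k(I_q^{\oplus J})\le C\Sigma_J^{-1/r}a_k(\mathrm{Id}_q).\qquad∎$$

## 3. An additive substitute for entropy

From now on $q=p$.

**Lemma 3.** Let $N$ be $H$ or $R$. Suppose that only $J$ of the operators $T_j$ have norm greater than $\varepsilon$. For $\delta>0$,
$$N\Big(\bigoplus T_j,(1+\delta)\varepsilon\Big)\le\sum N(T_j,\varepsilon)+C_\delta J.$$

*Proof.* Approximate the other summands by zero. For $R$, take the direct sum of the approximants.

For $H$, let $\sum\|x_j\|^p\le1$. Round each of the $J$ relevant numbers $\|x_j\|^p$ up to a positive multiple $r_j^p$ of $\delta/J$. There are at most $2^{J(1+1/\delta)}$ outcomes. For each outcome use the product of the $\varepsilon$-nets dilated by $r_j$. The $p$-th power of the total error is at most $(1+\delta)\varepsilon^p$. ∎

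All measures on normed spaces below are finite, positive and discrete. For $E:Y\to[0,\infty]$, not identically infinite, define
$$\mathcal F(E)=\inf\Big\{\log\nu(Y):\ \int e^{-\|g-y\|^p}d\nu(y)\ge e^{-E(g)}\text{ for all }g\in Y\Big\}.$$
Call such measures $\nu$ *feasible*. Clearly $\mathcal F(E)\ge-E(g)$ for each $g$.

For an operator $T$, put $F(T,\varepsilon)=\mathcal F(E)$ with $E(g)=\inf\{\varepsilon^p\|x\|^p:Tx=g\}$. By continuity, feasibility need only be tested on a dense set of $x$. Note that $F(cT,\varepsilon)=F(T,\varepsilon/c)$.

**Lemma 4.**

(a) Let $V:Y\to Y'$ be 1-Lipschitz. Suppose every $g'$ with $E'(g')<\infty$ equals $Vg$ for some $g$ with $E(g)\le E'(g')+c$. Then $\mathcal F(E')\le\mathcal F(E)+c$. Likewise, $F$ is monotone under $\prec$.

(b) On $Y_1\oplus_pY_2$, the function $E(g_1,g_2)=E_1(g_1)+E_2(g_2)$ satisfies $\mathcal F(E)=\mathcal F(E_1)+\mathcal F(E_2)$.

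(c) For compact $T\neq0$ and $0<\delta\le1$,
$$F(T,(1+\delta)^2\varepsilon)\le H(T,\varepsilon)+\log\big(C_\delta\log(2+\|T\|/\varepsilon)\big).$$

*Proof.* (a) Push a feasible measure forward by $V$ and multiply it by $e^c$.

(b) Product measures give "$\le$". Conversely, let $\nu$ be feasible for $E$, and let $E_2(g_2)<\infty$. The first marginal of $e^{E_2(g_2)-\|g_2-y_2\|^p}d\nu(y_1,y_2)$ is feasible for $E_1$. Hence
$$\int e^{-\|g_2-y_2\|^p}d\nu\ge e^{\mathcal F(E_1)-E_2(g_2)}.$$
So the second marginal of $e^{-\mathcal F(E_1)}\nu$ is feasible for $E_2$, which gives "$\ge$".

(c) Scale to $\varepsilon=1$, and let $Z$ be a minimal 1-net of the image of the unit ball. Put $r_j=(1+\delta)^j$, $j\in\mathbb Z$. Whenever $r_j\ge1/\|T\|$, give each point of $r_jZ$ mass $e^{-\delta r_j^p}$. Add mass $e$ at the origin. The total mass is at most $C_\delta|Z|\log(2+\|T\|)$.

The origin handles all $x$ with $\|x\|\le1/\|T\|$. For other $x$, choose $j$ with $r_{j-1}<\|x\|\le r_j$. The integral at $Tx$ is then at least $e^{-(1+\delta)r_j^p}\ge e^{-(1+\delta)^{2p}\|x\|^p}$. ∎

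The next lemma is a converse to (c) when there are many small blocks.

**Lemma 5.** Let $1/\delta\in\mathbb N$, $M\in\mathbb N$, and let $A\ge A_0(M,\delta)$ be large. Let $K\subset Y_1\oplus_p\dots\oplus_pY_M$ be totally bounded, with projections $K_i$. Suppose that for each $\mu\in\{j\delta A:1\le j\le\delta^{-2}\}$ there are probability measures $\pi_i^\mu$ on $Y_i$ with
$$\prod_i\int e^{-\mu\|g_i-y\|^p}d\pi_i^\mu(y)\ge e^{-A-\mu}\qquad(g\in K).$$
Then
$$H(K,1+5\delta)\le(1+2\delta)A+\max_iH(K_i,\delta)+\log\big(M(2+H(K,\delta))\big).$$

*Proof.* Let $\pi_i$ be the average of the $\pi_i^\mu$ over $\mu$. Fix $g\in K$. For each $\mu$ write
$$e^{-\alpha_i}=\int e^{-\mu\|g_i-y\|^p}d\pi_i=\int_0^\infty e^{-s}\pi_i\{\mu\|g_i-y\|^p\le s\}\,ds.$$
Then $\alpha_i\ge0$ and $\sum\alpha_i\le A+\mu+2M\log(1/\delta)$. The range $s>\alpha_i+1$ contributes less than half of the last integral. So there is $D_i^\mu\ge0$ such that $\ell_i^\mu=-\log\pi_i\{\|g_i-y\|^p\le D_i^\mu\}$ satisfies
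$$\ell_i^\mu+\mu D_i^\mu\le\alpha_i+\log(2\alpha_i+2).$$
For large $A$, the sums $\ell^\mu,D^\mu$ over $i$ therefore satisfy
$$\ell^\mu\le(1+\delta)A+\mu(1-D^\mu).\tag{5}$$

We claim that a convex combination $(\ell,D)$ of at most two pairs $(\ell^\mu,D^\mu)$, $(\ell^{\mu'},D^{\mu'})$ satisfies
$$\ell\le(1+2\delta)A,\qquad D\le1+2\delta.\tag{6}$$
If $D^\mu\le1$ for $\mu=\delta A$, that pair works by (5). The same is true if $D^\mu\ge1$ for $\mu=A/\delta$. Otherwise there are consecutive multipliers $\mu<\mu'$ with $D^\mu>1\ge D^{\mu'}$. Choose $\theta$ with $\theta D^\mu+(1-\theta)D^{\mu'}=1$. Then (5) gives
$$\ell\le(1+\delta)A+(\mu'-\mu)(1-\theta)(1-D^{\mu'})\le(1+2\delta)A.$$

Now allow a separate coefficient $\theta_i\in[0,1]$ in each coordinate, and minimise the resulting $\ell$ subject to $D\le1+2\delta$. The minimum is attained at a vertex of this polytope, where all $\theta_i$ except possibly one, say $\theta_j$, lie in $\{0,1\}$. Discard coordinate $j$. We obtain, for each $i\ne j$, one of the two pairs $(\ell_i,D_i)$, and the sums of these pairs satisfy (6).

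Let $\upsilon_j$ be the uniform probability on a minimal $\delta$-net of $K_j$, and put
$$\pi=\frac1M\sum_j\pi_1\otimes\dots\otimes\pi_{j-1}\otimes\upsilon_j\otimes\pi_{j+1}\otimes\dots\otimes\pi_M.$$
This measure does not depend on $g$. It gives every ball of radius $1+3\delta$ centred in $K$ mass at least
$$\beta=M^{-1}\exp\big(-(1+2\delta)A-\max_iH(K_i,\delta)\big).$$
Take a $2\delta$-net inside $K$ with at most $e^{H(K,\delta)}$ points. Sample $\lceil(1+H(K,\delta))/\beta\rceil$ independent points from $\pi$. By the union bound, with positive probability every net point lies within $1+3\delta$ of a sample. ∎

## 4. A Weyl law for entropy

On $L_p((0,h)^n)$, let $E(g)=\int|\xi+\nabla^mg|^p$ for $g\in C_c^\infty((0,h)^n)$, and $E=\infty$ otherwise. Define
$$\Phi(h,\xi)=\mathcal F(E),\qquad \phi(\xi)=\sup_{h>0}h^{-n}\Phi(h,\xi).$$
For a cube $Q$ and $b>0$, define similarly, on $C_c^\infty(Q)$,
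$$E^\varepsilon_{Q,b,\xi}(G)=\varepsilon^{-d}b^p\int_Q|\xi+\varepsilon^{1+d/p}\nabla^mG|^p.$$

**Lemma 6.** The function $\phi$ is continuous, $-|\xi|^p\le\phi(\xi)\le C$, and $\phi(0)>0$. Moreover,
$$\varepsilon^d\mathcal F(E^\varepsilon_{Q,b,\xi})\le|Q|W(b,\xi),\tag{7}$$
and the left side tends to the right side as $\varepsilon\to0$.

*Proof.* Pack $J=\lfloor h'/h\rfloor^n$ cubes of side $h$ into a cube of side $h'$. Lemma 4(a),(b) gives
$$\Phi(h',\xi)\ge J\Phi(h,\xi)-|\xi|^p(h'^n-Jh^n).$$
Hence $h^{-n}\Phi(h,\xi)\to\phi(\xi)$ as $h\to\infty$. If $Q$ has side $h$, an $L_p$-isometric dilation gives
$$\mathcal F(E^\varepsilon_{Q,b,\xi})=\Phi\big(h(\varepsilon b)^{-1/m},b^{1+d/p}\xi\big).$$
This proves (7) and the convergence.

Testing $g=0$ gives $\phi(\xi)\ge-|\xi|^p$. Since $\nabla^mg$ has mean zero, $\|\nabla^mg\|_p\le2\|\xi+\nabla^mg\|_p$. Thus $\Phi(h,\xi)\le F(h^mI,1/2)\le Ch^n$ for $h\ge1$, by Lemma 4(c) and (2).

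On a large cube choose $g$ with $\|\nabla^mg\|_p<\|g\|_p/2$. Adding the feasibility conditions at $0$ and $g$ gives
$$e^{\Phi(h,0)}\ge\frac{1+e^{-\|\nabla^mg\|_p^p}}{1+e^{-(\|g\|_p/2)^p}}>1.$$
So $\phi(0)>0$.

For $b>1$, convexity gives
$$|\xi+z|^p\le b^p|\xi'+z|^p+\Big(\frac b{b-1}\Big)^{p-1}|\xi-\xi'|^p.\tag{8}$$
Hence $\phi(\xi)\ge W(b,\xi')-(b/(b-1))^{p-1}|\xi-\xi'|^p$. For $\zeta\ne\xi$, take $b=1+|\xi-\zeta|$ and $\xi'=b^{-1-d/p}\zeta$. This yields $\phi(\xi)\ge\phi(\zeta)-C|\xi-\zeta|$ on bounded sets, and continuity follows. ∎

We also need the following differentiation theorem. Suppose $v\in W^{m-1}_{p,\rm loc}$ and its $m$-th derivatives lie in $L_{p,\rm loc}$ or, when $p=1$, are locally finite measures. For almost every $x$ there is an array $\xi$ with this property: on cubes $Q$ centred at $x$, of side $h\to0$, there are polynomials $P_Q$ with $\nabla^mP_Q\equiv\xi$ and
$$\|\nabla^j(v-P_Q)\|_{L_p(Q)}=o(h^{m-j}|Q|^{1/p}),\qquad0\le j<m.\tag{9}$$
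For $j=m-1$ this is the Calderón–Zygmund differentiability theorem for Sobolev and BV functions ([Z, §3.4], [AFP, Theorem 3.83]). The lower orders follow from Poincaré's inequality after matching means.

**Proposition 7.** Let $(\Omega,w)$ be either $(A_L,|x|^m)$, or $(B\setminus\{0\},|x|^m\psi(t))$ with $\Psi(\infty)<\infty$. Let $T$ embed the completion of $C_c^\infty(\Omega)$ under $\|w\nabla^mf\|_p$ into $L_p(\Omega)$. Then
$$\lim_{\varepsilon\to0}\varepsilon^dH(T,\varepsilon)=\lim_{\varepsilon\to0}\varepsilon^dF(T,\varepsilon)=\Lambda(\Omega,w).$$

*Proof.* Write $\Lambda=\Lambda(\Omega,w)$ and $K=\{f\in C_c^\infty(\Omega):\|w\nabla^mf\|_p\le1\}$. By Lemma 2 and (2), $H(T,\varepsilon)=H(K,\varepsilon)=O(\varepsilon^{-d})$. By Lemma 4(c), it suffices to bound $F$ from below and $H$ from above.

**Step 1: the lower bound.** Fix $u\in C_c^\infty(\Omega)$, $\gamma>1$ and $\eta>0$. Let $D\subset\Omega$ be a finite union of closed dyadic cubes containing $\operatorname{supp}u$. Subdivide $D$ into cubes $Q_i$ with centres $x_i$, and put $b_i=\gamma w(x_i)$ and $\xi_i=\nabla^mu(x_i)$. For a fine subdivision, (8) gives
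$$w(x)^p|\nabla^mu(x)+z|^p\le b_i^p|\xi_i+z|^p+\eta\qquad(x\in Q_i,\ \text{all }z).$$
For $G_i\in C_c^\infty(Q_i)$, the function $G=\varepsilon^{-1-d/p}u+\sum G_i$ therefore satisfies
$$\varepsilon^p\|w\nabla^mG\|_p^p\le\sum_iE^\varepsilon_{Q_i,b_i,\xi_i}(G_i)+\eta|\Omega|\varepsilon^{-d}.$$
Apply Lemma 4(a) to $y\mapsto((y-\varepsilon^{-1-d/p}u)|_{Q_i})_i$, and then Lemmas 4(b) and 6. We get
$$\liminf\varepsilon^dF(T,\varepsilon)\ge\sum_i|Q_i|W(b_i,\xi_i)-\eta|\Omega|.$$
Let the mesh tend to zero, then $\eta\to0$, $\gamma\to1$ and $D\uparrow\Omega$. Taking the supremum over $u$ gives $\liminf\varepsilon^dF(T,\varepsilon)\ge\Lambda$.

**Step 2: small sets.** We claim that for each $\delta>0$ there is $\eta_0>0$ such that
$$\limsup\varepsilon^dH(K|_S,\delta\varepsilon)\le\delta\tag{10}$$
for every Jordan measurable $S\subset\Omega$ with $|S|<\eta_0$.

In the ball case, Lemma 2(a),(b) shows that restriction to $\{t>J\}$ has $\varepsilon$-entropy at most $C\varepsilon^{-d}\sum_{j>J}\psi(j)^{-d}$.

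Extend functions by zero. Cover $S\cap\{t\le J\}$ by finitely many nonoverlapping cubes in $\{|x|>e^{-J-1}\}$, of total volume less than $\eta_0$. By Lemma 2(c),(a), restriction to these cubes is a finite rank operator plus an operator $\prec C_J\eta_0^{1/d}I$. Its $\varepsilon$-entropy is at most $C_J'\eta_0\varepsilon^{-d}+O(\log(1/\varepsilon))$.

Choose $J$ large and then $\eta_0$ small. For $A_L$, only the cube estimate is needed.

**Step 3: localisation.** Fix $\delta$ with $1/\delta\in\mathbb N$, and put
$$\mathcal L=\{(j\delta(\Lambda+2\delta))^{1/p}:1\le j\le\delta^{-2}\}.$$
Choose $0<\eta<1$ so that $\eta(1+|\Omega|)<\eta_0$ and
$$\eta|\Omega|+\lambda^p(1+2\eta|\Omega|^{1/p})^p\le\delta+\lambda^p\qquad(\lambda\in\mathcal L).\tag{11}$$

By Lemma 1 and Rellich's theorem, the closure $\overline K$ in $W^{m-1}_{p,\rm loc}(\Omega)$ is compact. Fix $v\in\overline K$. By weak compactness of the $m$-th derivatives (as measures if $p=1$), statement (9) applies to $v$.

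Let $x$ be a point where (9) holds. For a cube $Q\Subset\Omega$ centred at $x$, let $Q'$ be the concentric cube of volume $(1-\tau)|Q|$. Let $\chi\in C_c^\infty(Q)$ be a rescaled fixed cutoff, with $0\le\chi\le1$ and $\chi=1$ on $Q'$. Put $b=\inf_Qw$ and
$$\mathcal R_Q(f)=\nabla^m(\chi(f-P_Q))-\chi\nabla^m(f-P_Q).$$
This expression involves only derivatives of $f-P_Q$ of order less than $m$.

First choose $\tau=\tau(x)<\eta$ small. By (9) and the continuity of $W$, all sufficiently small $Q$ then satisfy $|Q|<\eta$ and
$$\|w\xi\|_{L_p(Q\setminus Q')}+\|w\mathcal R_Q(v)\|_{L_p(Q)}<\eta|Q|^{1/p},\tag{12}$$
$$|Q|W(b,\lambda\xi)\le\int_{Q'}W(w,\lambda\xi)+\eta|Q|\qquad(\lambda\in\mathcal L).\tag{13}$$

Vitali's theorem gives finitely many disjoint such cubes $Q_1,\dots,Q_M$ covering $\Omega$ up to measure $\eta$. Index their data by $i$, and put $S=\Omega\setminus\bigcup Q_i'$. Then (10) applies to $S$ and to each $Q_i'$.

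Let $U$ be the set of $f$ that satisfy (12), in place of $v$, on all the $Q_i$. It is an open neighbourhood of $v$. None of these choices depends on $\varepsilon$.

**Step 4: splitting the energy.** For $f\in K\cap U$ put
$$g_i=\chi_i(f-P_{Q_i}),\qquad u=f-\sum g_i\in C_c^\infty(\Omega),\qquad\mathcal E_i=b_i^p\int_{Q_i}|\xi_i+\nabla^mg_i|^p.$$
On $Q_i$ we have
$$\xi_i+\nabla^mg_i=\chi_i\nabla^mf+(1-\chi_i)\xi_i+\mathcal R_{Q_i}(f),$$
$$\nabla^mu=(1-\chi_i)\nabla^mf+\chi_i\xi_i-\mathcal R_{Q_i}(f).$$
Since $\chi_i^p+(1-\chi_i)^p\le1$, Minkowski's inequality and (12) give
$$\sum_i\mathcal E_i+\int_Sw^p|\nabla^mu|^p\le(1+2\eta|\Omega|^{1/p})^p.$$
Next, $\nabla^mu=\xi_i$ on $Q_i'$, and $W(b,\xi)\ge-b^p|\xi|^p$. Testing the definition of $\Lambda$ with $\lambda u$ gives
$$\sum_i\int_{Q_i'}W(w,\lambda\xi_i)\le\Lambda+\lambda^p\int_Sw^p|\nabla^mu|^p.$$
Together with (11) and (13), these two inequalities yield
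$$\sum_i\big(|Q_i|W(b_i,\lambda\xi_i)+\lambda^p\mathcal E_i\big)\le\Lambda+\delta+\lambda^p\qquad(\lambda\in\mathcal L).\tag{14}$$

**Step 5: covering.** Put $A=(\Lambda+2\delta)\varepsilon^{-d}$. The multipliers in Lemma 5 are then $\mu=\lambda^p\varepsilon^{-d}$ with $\lambda\in\mathcal L$.

By (7), $E^\varepsilon_{Q_i,b_i,\lambda\xi_i}$ has a feasible measure of mass at most $\exp(1+\varepsilon^{-d}|Q_i|W(b_i,\lambda\xi_i))$. Normalise it, and push it forward by
$$y\mapsto(\mu^{-1/p}y+P_{Q_i}/\varepsilon)|_{Q_i'}.$$
This gives a probability measure $\pi_i^\mu$ on $L_p(Q_i')$ that does not depend on $f$.

Test feasibility at $G=\mu^{1/p}g_i/\varepsilon$, whose energy is $\mu\mathcal E_i$. By (14), for small $\varepsilon$ and all $f\in K\cap U$,
$$\prod_i\int e^{-\mu\|f/\varepsilon-y\|^p_{L_p(Q_i')}}d\pi_i^\mu(y)\ge e^{-M-\varepsilon^{-d}(\Lambda+\delta+\lambda^p)}\ge e^{-A-\mu}.$$
Apply Lemma 5 to $\{(\varepsilon^{-1}f|_{Q_i'})_i:f\in K\cap U\}$. Its logarithmic term is $O(\log(1/\varepsilon))$. Use (10) for the maximum term, and again to cover the restrictions to $S$. We obtain
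$$\limsup\varepsilon^dH(K\cap U,(1+6\delta)\varepsilon)\le(1+2\delta)(\Lambda+2\delta)+2\delta.$$
Finitely many sets $U$ cover $\overline K$, so the same bound holds for $K$. Let $\delta\to0$. ∎

Since $e_k=\inf\{\varepsilon:H(\mathrm{Id},\varepsilon)\le(k-1)\log2\}$, Proposition 7 proves **Theorem 1(a)**.

**Proof of Theorem 1(d).** It suffices to show $\phi\le\phi(0)$, for then $\Lambda=\phi(0)\int w^{-d}$. For $p=2$, orthogonality gives $\phi(\xi)=\phi(0)-|\xi|^2$.

In general, Step 1 applies also to $(Q_0,1)$, where $\varepsilon^dF(I,\varepsilon)\to\phi(0)$ by Lemma 6. Thus
$$\int_{Q_0}\phi(\nabla^mu)\le\phi(0)\qquad(u\in C_c^\infty(Q_0)).$$
By mollification, this extends to compactly supported $u\in W^m_\infty$.

Let $m=1$ or $n=1$, so that $\xi=(\xi_1,\dots,\xi_n)$. Coordinate reflections, or the map $g\mapsto-g$, show that $\phi$ is invariant under sign changes of the $\xi_i$. Choose a periodic $\zeta\in W^m_\infty(\mathbb R)$ with $\zeta^{(m)}=\pm1$ almost everywhere. Test with
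$$u=J^{-m}\chi(x)\sum_i\xi_i\zeta(Jx_i),$$
where $0\le\chi\le1$ is a cutoff. Let $J\to\infty$, and then let $\{\chi=1\}$ exhaust $Q_0$. This gives $\phi(\xi)\le\phi(0)$. ∎

## 5. The critical and subcritical regimes

Let $T_L$ be the operator of Proposition 7 for $(A_L,|x|^m)$, and let $\Lambda_L$ be its constant. By dilation, $\sup_L\|T_L\|=\mathfrak h$, which is finite by Lemma 1. Since $T_L\prec C_LI$, Lemma 2(a) gives
$$\bigoplus c_jT_L\prec C_L\Big(\sum c_j^d\Big)^{1/d}I.\tag{15}$$
Set $\psi(t)=\psi(0)$ for $t<0$.

**Lemma 8.** For all $L>0$ and $J\in\mathbb N$,
$$\bigoplus_{j=1}^J\psi(jL)^{-1}T_L\prec\mathrm{Id}.\tag{16}$$
For each $\delta\in(0,1)$ there is $L$ such that, with $L'=(1+\delta)L$,
$$\mathrm{Id}\prec(1+\delta)\bigoplus_{j\ge-1}\psi(jL)^{-1}T_{L'}.\tag{17}$$

*Proof.* The dilation $f\mapsto e^{-sn/p}f(e^{-s}\cdot)$ preserves both $\|f\|_p$ and $\||x|^m\nabla^mf\|_p$. So (16) follows by using the disjoint shells $\{(j-1)L<t<jL\}$.

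For (17), assume $\delta L\ge1$. Choose smooth $\chi_j(t)\ge0$, $j\ge0$, supported in $(jL-\delta L,(j+1)L)$, such that $\sum\chi_j^p=1$ on $[0,\infty)$ and all derivatives of orders $1,\dots,m$ are $O(1/(\delta L))$. These are obtained by rescaling a fixed pair of transition functions on each overlap.

Leibniz's rule and Lemma 1 give
$$\Big(\sum_j\|w\nabla^m(\chi_jf)\|_p^p\Big)^{1/p}\le\Big(1+\frac C{\delta L}\Big)\|w\nabla^mf\|_p.$$
On $\operatorname{supp}\chi_j$ we have $\psi\ge\psi((j-1)L)$. The map $(y_j)\mapsto\sum\chi_j^{p-1}y_j$, read as $\sum y_j$ if $p=1$, is an $L_p$-contraction by Hölder's inequality. It sends $(\chi_jf)$ to $f$. Take $L$ large and shift the index. ∎

We use the following facts about a function $\psi$ of regular variation with index $\sigma$ [BGT, §1.5].

* The convergence $\psi(cs)/\psi(s)\to c^\sigma$ is locally uniform in $c>0$.
* If $\sigma d<1$, then $\Psi(s)\sim s\psi(s)^{-d}/(1-\sigma d)$.
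* If $\sigma d=1$, then $\Psi$ is slowly varying and $s=o(\psi(s)^d\Psi(s))$.

### Proof of Theorem 1(b)

Fix $\lambda>0$. Put $\varepsilon=\lambda/\psi(s)$ and $G(s)=\psi(s)^d\Psi(s)$, and let $s\to\infty$. For fixed $L$ and $\theta>0$,
$$\sum_{jL\le\theta s}(\varepsilon\psi(jL))^{-d}\sim\lambda^{-d}G(s)/L,\tag{18}$$
whether the sum starts at $j=1$ or at $j=-1$. In this range $\varepsilon\psi(jL)\le2\lambda\theta^{m/n}$ for large $s$. Hence, for small $\theta$, Proposition 7 applies to all these terms with arbitrarily small relative error.

By (16) and Lemma 4(a),(b),
$$F(\mathrm{Id},\varepsilon)\ge\sum_{1\le j\le\theta s/L}F(T_L,\varepsilon\psi(jL)).$$
Use (18), let $\theta\to0$, and take the supremum over $L$. This gives
$$\liminf F(\mathrm{Id},\varepsilon)/G(s)\ge\lambda^{-d}\Gamma.$$

For the upper bound apply Lemma 3 to (17). For a large constant $C_1$, the summands with $jL>C_1s$ have norm at most $\varepsilon$. The summands with $\theta s<jL\le C_1s$ contribute $O(s)=o(G(s))$, as does the error term of Lemma 3. Thus (18) gives
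$$\limsup H(\mathrm{Id},(1+\delta)^2\varepsilon)/G(s)\le\lambda^{-d}\Lambda_{L'}/L\le(1+\delta)\lambda^{-d}\Gamma.$$
Since $\lambda$ and $\delta$ are arbitrary, Lemma 4(c) now yields
$$H(\mathrm{Id},\lambda/\psi(s))\sim\Gamma\lambda^{-d}G(s)\qquad\text{for every }\lambda>0.$$

Define $s=s(k)$ by $G(s)=k$. Then $\psi(s)e_k\to(\Gamma/\log2)^{1/d}$. We have $s\le k$, and for every $\theta>0$,
$$\Psi(\theta k)\le\Psi(s)+\theta k\psi(s)^{-d}=(1+\theta)\Psi(s).$$
Slow variation gives $\Psi(s)\sim\Psi(k)$. Hence $1/\psi(s)=(\Psi(s)/k)^{1/d}\sim\rho_k$. ∎

### Proof of Theorem 1(c) for $\sigma>0$

Let $N$ be $H$ or $R$, and put $\mathcal N(s)=N(\mathrm{Id},1/\psi(s))$. This function is nondecreasing. We show that $\mathcal N(s)/s$ converges, by an argument in the style of Fekete's lemma.

Fix $\delta,L,L'$ as in (17). Fix also $\theta\in(0,1)$ and $C_1>1$ with $C_1^\sigma>\mathfrak h$, and put $\gamma=(1+\delta)^{1+\sigma}$. For large $s$, the integers $i$ with $\theta s\le iL\le C_1s$ form an interval $[i_0,i_1]$ with $i_0L\le2\theta s$, and they satisfy
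$$\psi(iL')/\psi(s)<\gamma(iL/s)^\sigma.$$
Fix such an $s$. For all large integers $M$, regular variation and monotonicity give
$$\frac{\psi(Ms)}{\psi(jL)}\le\gamma\frac{\psi(s)}{\psi(iL')}\qquad\big(iM\le j<(i+1)M,\ i_0\le i\le i_1\big).$$

Split $\bigoplus_{j\ge-1}\frac{\psi(Ms)}{\psi(jL)}T_{L'}$ into three ranges. For large $M$:

* The range $j<i_0M$ has $N(\cdot,1)\le C_\delta\theta^{1-\sigma d}Ms$, by (15), (2) and the asymptotics of $\Psi$.
* The range $i_0M\le j<(i_1+1)M$ splits into $M$ residue classes. Each is $\prec\gamma\psi(s)\mathrm{Id}$, by (16) with $L'$ in place of $L$.
* The remaining range has norm at most $\mathfrak h\,\psi(Ms)/\psi(C_1Ms)\le1$.

Apply Lemma 3 to these $M+2$ blocks and use (17):
$$N\Big(\mathrm{Id},\frac{(1+\delta)^2\gamma}{\psi(Ms)}\Big)\le M\mathcal N(s)+C_\delta\theta^{1-\sigma d}Ms+C_\delta(M+1).$$
Put $c_\delta=((1+\delta)^3\gamma)^{-1/\sigma}$. For large $M$, the left side is at least $\mathcal N(c_\delta Ms)$. By monotonicity,
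$$c_\delta\limsup_{s'\to\infty}\frac{\mathcal N(s')}{s'}\le\frac{\mathcal N(s)}s+C_\delta\theta^{1-\sigma d}+\frac{C_\delta}s.$$
Take the lower limit as $s\to\infty$, then let $\theta\to0$, and finally $\delta\to0$. Since $c_\delta\to1$, the limit $\beta_N=\lim\mathcal N(s)/s$ exists in $[0,\infty]$.

Inverting and using regular variation gives
$$\psi(k)a_k\to\beta_R^\sigma,\qquad\psi(k)e_k\to(\beta_H/\log2)^\sigma.$$
Both limits are positive and finite by Theorem 2, because $\rho_k\asymp1/\psi(k)$. ∎

### Proof of Theorem 1(c) for $\sigma=0$

Let $s_k$ be $a_k$ or $e_k$. Split (17) at $jL=\theta k$. Estimate the first part by (15) and (2), and the second by its norm. This gives
$$\limsup\psi(k)s_k\le(1+\delta)(C_\delta\theta^{1/d}+\mathfrak h).$$
Letting $\theta\to0$ and then $\delta\to0$ bounds the upper limit by $\mathfrak h$.

Conversely, (1) and (16) with $J=Mk$ give
$$s_k\ge2^{-1/M}\|T_L\|/\psi(MLk).$$
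Multiply by $\psi(k)$, let $k\to\infty$, and then let $M,L\to\infty$. This bounds the lower limit by $\mathfrak h$ and completes the proof of Theorem 1. ∎
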